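\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\gm}{\gamma}
\newcommand{\Z}{{\cal Z}}
\newcommand{\F}{{\cal F}}
\newcommand{\K}{{\cal K}}
\newcommand{\Her}{{\rm Her}}
\newcommand{\Ped}{{\rm Ped}}
\newcommand{\wtd}{\widetilde}
\newcommand{\CA}{$C^*$-algebra}

\title{Tracial descent and ${\cal Z}$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a non-elementary separable amenable simple \CA\ with a nonzero densely defined trace. We give a short proof that $\Z$-stability of $A$ is equivalent to strict comparison together with stable rank one. No unit and no condition on the extremal boundary are required. The tracially central matrix algebras come directly from one inequality in the trace $1$-norm and a compactness argument.
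\end{abstract}

\section{Introduction}

Absorption of the Jiang--Su algebra $\Z$ is the regularity hypothesis under which simple amenable \CA s are classified. For a non-elementary separable simple amenable \CA, Toms and Winter conjectured that the following conditions coincide:

(a) strict comparison,

(b) $\Z$-stability,

(c) finite nuclear dimension.

For (b) $\Leftrightarrow$ (c) see \cite{CETWW} and its references, and for (b) $\Rightarrow$ (a) see \cite{Ror}. Matui and Sato \cite{MS} reduced (a) $\Rightarrow$ (b) to finding matrix algebras which are almost central and almost unital, uniformly over all traces. They found them when there are finitely many extremal traces. Finite-dimensional extremal boundaries were treated in \cite{KR,Sato,TWW} (the compact case) and in \cite{Zh} (the tight case). H.~Lin \cite[Theorem 1.1]{Lin} reached $\sigma$-compact countable-dimensional boundaries, with or without a unit, assuming stable rank one in addition.

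The conjecture was settled in 2026, by OpenAI \cite{OAI,OAI2} and by the combination of Thiel \cite{Th} with Evington, Hua, Schafhauser, Seth, Tikuisis and White \cite{EHSSTW}. See also Vaccaro's earlier partial result \cite{Vac}. Thus Lin's theorem is now known with no hypothesis on the boundary. The purpose of this paper is to give a simpler proof.

\medskip\noindent{\bf Main Result}

\begin{thm}\label{TM}
Let $A$ be a non-elementary separable amenable simple \CA\ with $\wtd T(A)\ne\{0\}$. The following are equivalent.

(1) $A$ has strict comparison and T-tracial approximate oscillation zero.

(2) $A$ has strict comparison and stable rank one.

(3) $A\cong A\otimes\Z$.
\end{thm}

This contains \cite[Theorem 1.1]{Lin}. As in that paper, (1) $\Leftrightarrow$ (2), (3) $\Rightarrow$ (2) and the Matui--Sato criterion are quoted from earlier work (Theorem \ref{Tknown}). The substance of (1) $\Rightarrow$ (3) is the next statement, which we prove in full. Here $A^\varpi$ is the uniform tracial ultrapower.

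\begin{thm}\label{TMc}
Let $A$ be a separable amenable \CA\ with non-empty compact $T(A)$ and with no nonzero finite-dimensional representation. If $A^\varpi$ has real rank zero, then $A$ is uniformly McDuff.
\end{thm}

For unital simple algebras, Theorem \ref{TMc} follows from the solution in \cite{OAI} of \cite[Problem XXI]{STW}, combined with \cite[Theorem 4.6]{CETW}. It is the proof that we offer as new.

\medskip\noindent{\bf Key Simplifications}

\medskip
The proof in \cite{Lin} is a transfinite induction on the dimension of the boundary. We describe the recent proofs according to their authors' outlines. In \cite{EHSSTW}, projections in tracially complete \CA s are classified by traces, and a local quantisation theorem in the manner of Popa is proved. There are three constructions in \cite{OAI}. The first packs weighted matrix blocks obtained from a virtual diagonal. The second uses fourth moments and a Gaussian limit. The third truncates a sum of small projections and then amplifies it by reindexing. Each gives uniform property $\Gamma$, from which central matrix algebras are obtained through \cite{CETWW,CETW}. In comparison:

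\medskip
$\bullet$ {\em There is no intermediate property.} We construct the matrix algebras directly, without uniform property $\Gamma$ or complemented partitions of unity.

$\bullet$ {\em Projections are never compared, divided or made orthogonal.} The projection used at each step is a spectral projection, and its trace need not be known.

$\bullet$ {\em The local approximations are not averaged.} They are used one after another, and their errors add by the triangle inequality. No convex decomposition of the identity map, moment estimate or reindexing is needed.

\medskip\noindent{\bf The Method}

\medskip
To a completely positive contraction $\psi:M_k\to A$ we attach a positive element $\Delta(\psi)$, which measures its failure to be a central unital homomorphism. Given a matrix model for finitely many elements of $A$, we overwrite $\psi$ by that model on a spectral projection where the defect exceeds the cost of the change. Up to an arbitrarily small error, this increases the defect at {\em no} trace, and it moves $\psi$ in each trace $1$-norm by at most a fixed multiple of the decrease. We run through a dense sequence of models. At each trace the resulting maps form a Cauchy sequence, so at an extremal trace some later model fits and makes the defect small. Monotonicity and compactness make this uniform.

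Building matrix algebras in $A^\varpi$ by means of real rank zero is the strategy of \cite{Lin}, based on \cite{FL}. Bounding a displacement by the decrease of a function is the device of Caristi \cite{Car} and Ekeland \cite{Eke}. Improving an approximation on one corner at a time goes back to the exhaustion arguments of Connes \cite{Co} and Popa \cite{Popa}, which also underlie \cite{EHSSTW}. The closest precedent we know for Lemma \ref{Lproj} is the third construction of \cite{OAI}, where small projections are selected spectrally against a single cost element.

\medskip\noindent{\bf Organization}

\medskip
Section 2 fixes notation and states the quoted theorems. Section 3 contains three basic lemmas, and Section 4 the descent inequality. Theorems \ref{TMc} and \ref{TM} are proved in Section 5. Section 6 comments on the hypotheses.

\section{Notations}

\begin{df}\label{Dnorm}
For a \CA\ $A$, we write $A^{\bf 1}$ for the closed unit ball, $\wtd A$ for the minimal unitization, $\Ped(A)$ for the Pedersen ideal and $T(A)$ for the set of tracial states. For $a\in A_+$ put $\Her(a)=\overline{aAa}$. Each $\tau\in T(A)$ is extended to $\wtd A$ and, normally, to $A^{**}$. Put
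$$
\|x\|_{1,\tau}=\tau(|x|),\qquad \|x\|_{2,\tau}=\tau(x^*x)^{1/2},\qquad \|x\|_{2,T(A)}=\sup_{\tau\in T(A)}\|x\|_{2,\tau}.
$$
These are $*$-invariant seminorms. We omit $\tau$ when it is fixed, and freely use
$$
|\tau(x)|\le\|x\|_1,\quad \|axb\|_1\le\|a\|\|x\|_1\|b\|,\quad \|xy\|_1\le\|x\|_2\|y\|_2,\quad \|x\|_2^2\le\|x\|\|x\|_1.
$$
\end{df}

\begin{df}\label{Doz}
A completely positive contractive (c.p.c.) map $\phi:M_m\to B$ has order zero if it preserves orthogonality of positive elements. Put $h=\phi(1)$. By \cite{WZ}, there is a homomorphism $\rho:M_m\to B^{**}$, the {\em supporting homomorphism}, such that $\rho(1)$ is the support projection of $h$ and
$$
\phi(x)=h\rho(x)=\rho(x)h\qquad(x\in M_m).
$$
In particular, $\rho$ is a unital homomorphism into the multiplier algebra of $\Her(h)$.

A c.p.c.\ map from $M_m$ into a quotient \CA\ has a c.p.c.\ lift \cite{ChE}. If the map has order zero, the lift can be chosen of order zero \cite[Proposition 1.2.4]{Win}.
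\end{df}

\begin{df}
Let $A$ be separable, simple and amenable, so that its quasitraces are traces \cite{Haa}. Let $\wtd T(A)$ be the cone of densely defined lower semicontinuous traces on $A\otimes\K$, with the topology of pointwise convergence on $\Ped(A)$. Put $d_\tau(a)=\lim_n\tau(a^{1/n})$ for $a\in(A\otimes\K)_+$. {\em Strict comparison} means that $a$ is Cuntz subequivalent to $b$, written $a\lesssim b$, whenever $d_\tau(a)<d_\tau(b)$ for all nonzero $\tau\in\wtd T(A)$.

Suppose also that $A=\Ped(A)$, that is, $A$ is algebraically simple, and that $T(A)$ is non-empty and compact. Then $A$ has {\em T-tracial approximate oscillation zero} if, for every $a\in\Ped(A\otimes\K)_+$ and $\ep>0$, there are $b\in\Her(a)_+$ and $c\in\Her(b)_+^{\bf 1}$ such that
\begin{equation}\label{eosc}
\|b\|\le\|a\|,\qquad \|a-b\|_{2,T(A)}<\ep,\qquad \sup_{\tau\in T(A)}\big(d_\tau(b)-\tau(c)\big)<\ep
\end{equation}
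(see \cite[Definition 4.7 and Proposition 4.8]{FL}). For the definition in general see \cite{FL}. We meet the general case only through Theorem \ref{Tknown}(ii).
\end{df}

\begin{df}\label{Dultra}
Let $A$ be separable, with $T(A)$ non-empty and compact. Fix a free ultrafilter $\varpi$ on $\mathbb N$, and put
$$
A^\varpi=l^\infty(A)\Big/\Big\{\{x_n\}:\lim_{n\to\varpi}\|x_n\|_{2,T(A)}=0\Big\},
$$
with quotient map $\Pi$. If $\{u_n\}$ is an increasing approximate identity of $A$, then $\tau(u_n)\to1$ uniformly on $T(A)$ by Dini's theorem. So $\Pi(\{u_n\})$ is a unit for $A^\varpi$. Constant sequences give a unital homomorphism $\wtd A\to A^\varpi$, which we suppress from the notation. Any sequence $\{\tau_n\}\subset T(A)$ defines a tracial state $\Pi(\{x_n\})\mapsto\lim_{n\to\varpi}\tau_n(x_n)$ of $A^\varpi$, called a {\em limit trace}.

The algebra $A$ is {\em uniformly McDuff} if, for each $k\ge2$, there is a unital homomorphism $M_k\to A^\varpi\cap A'$.
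\end{df}

The following results all precede \cite{Lin} and are also used there.

\begin{thm}\label{Tknown}
Let $A$ be a non-elementary separable amenable simple \CA\ with $\wtd T(A)\ne\{0\}$.

(i) {\rm(\cite{Ror}, \cite[Corollary 6.8]{FLL})} If $A$ is $\Z$-stable, then it has strict comparison and stable rank one.

(ii) {\rm(\cite[Theorems 1.1 and 7.12]{FL})} Suppose that $A$ has strict comparison. Then $A$ has T-tracial approximate oscillation zero if and only if it has stable rank one. In that case every continuous linear function on $\wtd T(A)$ which is strictly positive away from $0$ has the form $\tau\mapsto d_\tau(a)$ for some $a\in(A\otimes\K)_+$.

(iii) {\rm(\cite{MS}; in this form \cite[Section 3]{CE}, see also \cite[Proposition 4.4]{CLS})} Suppose that $A$ has strict comparison, that all traces in $\wtd T(A)$ are bounded on $A$, and that $T(A)$ is compact. If $A$ is uniformly McDuff, then it is $\Z$-stable.
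\end{thm}

We also use the basic facts on real rank zero from \cite[Theorem 2.6 and Corollary 2.8]{BP}. It passes to hereditary subalgebras. It is equivalent to the density of self-adjoint elements of finite spectrum among all self-adjoint elements. It is also equivalent to the existence, for each $b\ge0$ and $\ep>0$, of a projection $f\in\Her(b)$ with $\|b-fb\|\le\ep$.

\section{Some basics and projections}

The aim of this section is Lemma \ref{Lproj}. The two lemmas before it are known, and we include their short proofs.

\begin{lem}[{cf.\ \cite[Theorem 6.4]{FL}}]\label{Lrr}
Let $A$ be a separable amenable algebraically simple \CA\ with non-empty compact $T(A)$ and T-tracial approximate oscillation zero. Then $A^\varpi$ has real rank zero.
\end{lem}

\begin{proof}
Let $a=\Pi(\{a_n\})$ with $a_n\in A_+$, and let $\ep>0$. Apply \eqref{eosc} to $(a_n-\ep)_+$ with tolerance $1/n$ to obtain $b_n$ and $c_n$. If $s_n\in A^{**}$ is the support projection of $b_n$, then $c_n\le s_n$ and
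$$
\|s_n-c_n\|_{2,\tau}^2\le\tau(s_n-c_n)<1/n\qquad(\tau\in T(A)).
$$
Since $c_n-c_n^2=(s_n-c_n)c_n$ and $b_n-c_nb_n=(s_n-c_n)b_n$, the element $f=\Pi(\{c_n\})$ is a projection acting as a unit on $\Pi(\{b_n\})=(a-\ep)_+$. Hence $\|a-fa\|\le\ep$. For $g(t)=\min\{t/\ep,1\}$ we have $g(a_n)c_n=c_n$. So $f=g(a)fg(a)\in\Her(a)$.
\end{proof}

\begin{lem}[{cf.\ \cite[Theorem 3.3]{KR} and \cite[Proposition 7.1]{Lin}}]\label{Llocal}
Let $A$ be a separable amenable \CA\ with no nonzero finite-dimensional representation, and let $\tau$ be an extremal tracial state. Let $k\ge2$, $\ep>0$ and $b_1,\dots,b_r\in A_{s.a.}^{\bf 1}$. Then there are $n\in\mathbb N$, an order zero c.p.c.\ map $\phi:M_n\otimes M_k\to A$ and $d_1,\dots,d_r\in(M_n)_{s.a.}^{\bf 1}$ such that
$$
\|1-\phi(1)\|_{2,\tau}<\ep\quad\text{and}\quad\|b_i-\phi(d_i\otimes1)\|_{2,\tau}<\ep\quad(1\le i\le r).
$$
\end{lem}

\begin{proof}
The algebra $N=\pi_\tau(A)''$ is an injective ${\rm II}_1$ factor with separable predual. By Connes' theorem \cite{Co}, it is the infinite tensor product of copies of $M_k$. Let $M_n$ be the product of the first $l$ copies, and let $d_i$ be the image of $\pi_\tau(b_i)$ under the trace preserving conditional expectation onto $M_n$. For large $l$ we have $\|\pi_\tau(b_i)-d_i\|_{2,\tau}<\ep$ for all $i$. Adjoining the next copy gives a unital embedding $\sigma:M_n\otimes M_k\to N$ with $\sigma(d_i\otimes1)=d_i$.

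By Kaplansky's density theorem, $l^\infty(A)$ maps onto the quotient of $l^\infty(N)$ by the $\|\cdot\|_{2,\tau}$-null sequences. Lifting $\sigma$, we get order zero c.p.c.\ maps $\phi_j:M_n\otimes M_k\to A$ with $\|\pi_\tau(\phi_j(x))-\sigma(x)\|_{2,\tau}\to0$ for all $x$. Take $\phi=\phi_j$ with $j$ large.
\end{proof}

\begin{lem}\label{Lproj}
Let $B$ be a unital \CA\ of real rank zero. Let $\phi:M_m\to B$ be an order zero c.p.c.\ map with supporting homomorphism $\rho$, and put $h=\phi(1)$. For any $y\in B_{s.a.}$ and $\dt>0$, there is a projection $p\in\Her(h)$ which commutes with $\rho(M_m)$ and satisfies
$$
\tau(py)\ge\max\{0,\tau(hy)\}-\dt\quad\text{for all }\tau\in T(B).
$$
\end{lem}

\begin{proof}
Let $C$ be the algebra of elements of $\Her(h)$ which commute with $\rho(M_m)$. It contains $h$. The map $c\mapsto c\rho(e_{1,1})$ is an isomorphism of $C$ onto the hereditary subalgebra $\rho(e_{1,1})\Her(h)\rho(e_{1,1})$ of $B$, so $C$ has real rank zero. Choose a projection $f\in C$ with $\|h-fhf\|\,\|y\|\le\dt/3$, and put
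$$
z=\int_{U(m)}\rho(u)fyf\rho(u)^*\,du\in(fCf)_{s.a.},
$$
where $du$ is normalized Haar measure. Then $\tau(cz)=\tau(cy)$ for all $c\in fCf$ and $\tau\in T(B)$.

Choose $z'\in(fCf)_{s.a.}$ of finite spectrum with $\|z-z'\|\le\dt/3$, and let $p\in fCf$ be its spectral projection for $(0,\infty)$. For every positive contraction $c\in fCf$,
$$
\tau(cy)\le\tau(cz')+\dt/3\le\tau(pz')+\dt/3\le\tau(py)+2\dt/3.
$$
Apply this with $c=0$ and with $c=fhf$.
\end{proof}

\section{Descent in 1-norm}

In this section we prove Proposition \ref{Pdescent}. We first record what happens when an element is overwritten on a corner. For self-adjoint contractions $x$ and $a$, put
$$
D(x,a)=1-x^2+|[x,a]|^2,\qquad\text{so that}\quad 0\le D(x,a)\le5.
$$

\begin{lem}\label{Lover}
Let $B$ be a unital \CA, $\tau\in T(B)$ and $x,a,v\in B_{s.a.}^{\bf 1}$. Suppose that $p=v^2$ is a projection, and put $q=1-p$ and $x'=qxq+v$. If $\|[p,x]\|_1$, $\|[p,a]\|_1$ and $\|[v,a]\|_1$ are all at most $\kappa$, then
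$$
\tau(D(x',a))\le\tau(qD(x,a))+13\kappa\quad\text{and}\quad\|x'-x\|_1\le3\tau(p).
$$
\end{lem}

\begin{proof}
Since $v=pvp$, the element $x'$ is a self-adjoint contraction and
$$
1-x'^2=q(1-x^2)q+qxpxq.
$$
As $pxq=[p,x]q$, the last term has trace at most $\kappa$.

Put $s=[x',a]$ and $t=q[x,a]q$. Both have norm at most $2$, and
$$
s-t=qx[q,a]+[q,a]xq+[v,a]
$$
has $1$-norm at most $3\kappa$. Hence
$$
\tau(s^*s)\le\tau(t^*t)+4\|s-t\|_1\le\tau(q|[x,a]|^2)+12\kappa.
$$
Adding the two estimates gives the first inequality. The second follows from $x-x'=px+qxp-v$.
\end{proof}

\begin{df}\label{Dmodel}
Let $A$ be a \CA. Fix $k\ge2$, a finite set $W$ of self-adjoint unitaries which spans $M_k$, and a non-empty finite set $\F\subset A_{s.a.}^{\bf 1}$. The {\em defect} of a c.p.c.\ map $\psi$ from $M_k$ to $A$ (or to $A^\varpi$) is
$$
\Delta(\psi)=\frac1{|W||\F|}\sum_{w\in W}\sum_{a\in\F}D(\psi(w),a).
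$$
It lies in $\wtd A$ (or in $A^\varpi$), and $0\le\Delta(\psi)\le5$.

Let $I=\F\sqcup W$. Put $b_a(\psi)=a$ for $a\in\F$, and $b_w(\psi)=\psi(w)$ for $w\in W$. A {\em model} is a tuple $\mu=(h,(c_i)_{i\in I})$ of elements of $A$ of the form
$$
h=\phi(1),\qquad c_i=\phi(d_i\otimes1),
$$
where $n\in\mathbb N$, $\phi:M_n\otimes M_k\to A$ is an order zero c.p.c.\ map, and $d_i\in(M_n)_{s.a.}^{\bf 1}$. Its {\em error} at $\psi$ is the positive element
$$
E(\psi,\mu)=(1-h)^2+\sum_{i\in I}(b_i(\psi)-c_i)^2.
$$
Thus $\tau(E(\psi,\mu))^{1/2}$ is the distance between the tuples $(1,(b_i(\psi))_i)$ and $\mu$ in a direct sum of copies of $L^2(\tau)$.
\end{df}

\begin{prop}\label{Pdescent}
Let $A$ be a separable \CA\ with non-empty compact $T(A)$ such that $A^\varpi$ has real rank zero. Let $\psi:M_k\to A$ be a c.p.c.\ map, $\mu$ a model, and $\gm,\dt>0$. Then there is a c.p.c.\ map $\psi':M_k\to A$ such that, for all $\tau\in T(A)$ and $w\in W$,
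\begin{equation}\label{edescent}
\begin{split}
&\tau(\Delta(\psi'))+\gm\|\psi'(w)-\psi(w)\|_{1,\tau}\\
&\qquad\le\min\Big\{\tau(\Delta(\psi)),\ 30\gm+\frac{30}{\gm}\tau(E(\psi,\mu))\Big\}+\dt.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Write $\Delta=\Delta(\psi)$, $E=E(\psi,\mu)$ and $b_i=b_i(\psi)$. Let $\phi$ and $d_i$ define $\mu$. We first work in $B=A^\varpi$. Let $\rho:M_n\otimes M_k\to B^{**}$ be the supporting homomorphism of $\phi$. Apply Lemma \ref{Lproj} to
$$
y=\Delta-16\gm-\frac{26}{\gm}E
$$
with tolerance $\dt/2$, and let $p$ be the resulting projection. Then $p\rho(\cdot)$ is a homomorphism into $B$ which sends $1$ to $p$. So
$$
\Psi(x)=(1-p)\psi(x)(1-p)+p\rho(1\otimes x)\qquad(x\in M_k)
$$
defines a c.p.c.\ map $M_k\to B$.

Fix $\tau\in T(B)$ and $i\in I$. Put $r=\rho(d_i\otimes1)$ and $t=(b_i-r)p$. Since $r=c_i+r(1-h)$ and $\|r\|\le1$,
$$
\|t\|_2^2\le2\tau(p(b_i-c_i)^2)+2\tau(p(1-h)^2)\le2\tau(pE).
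$$
Let $z$ be either $p$ or $p\rho(1\otimes w)$ with $w\in W$. Then $z=pzp$ is a contraction which commutes with $r$, and so $[b_i,z]=tz-zt^*$. As $t=tp$,
$$
\|[b_i,z]\|_1\le2\|tp\|_1\le2\|t\|_2\|p\|_2\le\gm\tau(p)+\frac2\gm\tau(pE)=:\kappa.
$$
Therefore Lemma \ref{Lover} applies, with this $\kappa$, to $x=\psi(w)$, $v=p\rho(1\otimes w)$ and $a\in\F$. Average its first inequality over $w$ and $a$, and add $\gm$ times the second. For each $w\in W$ we obtain
\begin{equation}\label{egain}
\begin{split}
\tau(\Delta(\Psi))+\gm\|\Psi(w)-\psi(w)\|_1&\le\tau((1-p)\Delta)+13\kappa+3\gm\tau(p)\\
&=\tau(\Delta)-\tau(py).
\end{split}
\end{equation}
By the choice of $p$, the right side is at most $\min\{\tau(\Delta),\,\tau(\Delta)-\tau(hy)\}+\dt/2$. Since $\tau(1-h)\le\tau(E)^{1/2}\le\frac12(\gm+\tau(E)/\gm)$, we have
$$
\tau(\Delta)-\tau(hy)\le5\tau(1-h)+16\gm+\frac{26}\gm\tau(E)\le30\gm+\frac{30}\gm\tau(E).
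$$
Thus $\Psi$ satisfies \eqref{edescent}, with $\dt/2$ in place of $\dt$, for every $\tau\in T(B)$.

Lift $\Psi$ to a sequence of c.p.c.\ maps $\Psi_j:M_k\to A$. Suppose that each $\Psi_j$ violates \eqref{edescent}, at some $\tau_j\in T(A)$ and $w_j\in W$. Since $W$ is finite, $w_j$ is constant on a set in $\varpi$. Taking limits along $\varpi$ contradicts the inequality just proved for the limit trace of $\{\tau_j\}$. So some $\Psi_j$ serves as $\psi'$.
\end{proof}

\section{Arbitrary extremal boundaries}

We now iterate Proposition \ref{Pdescent}, keeping the notation of Definition \ref{Dmodel}.

\begin{lem}\label{Lmain}
Let $A$ be as in Theorem \ref{TMc}, with $A^\varpi$ of real rank zero. For every $\gm>0$ there is a c.p.c.\ map $\psi:M_k\to A$ such that $\tau(\Delta(\psi))<61\gm$ for all $\tau\in T(A)$.
\end{lem}

\begin{proof}
The models form a subset of the separable space $A^{1+|I|}$. List a countable norm dense set of models as a sequence $\mu_1,\mu_2,\dots$ in which each term occurs infinitely often. Let $\psi_0=0$. Obtain $\psi_j$ by applying Proposition \ref{Pdescent} to $\psi_{j-1}$ and $\mu_j$, with $\dt=2^{-j}\gm$. The functions
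$$
g_j(\tau)=\tau(\Delta(\psi_j))+2^{-j}\gm
$$
on $T(A)$ are positive, continuous and affine. By \eqref{edescent}, for $j\ge1$ and $w\in W$,
\begin{align}
\gm\|\psi_j(w)-\psi_{j-1}(w)\|_{1,\tau}&\le g_{j-1}(\tau)-g_j(\tau),\label{emono}\\
g_j(\tau)&\le31\gm+\frac{30}\gm\tau(E(\psi_{j-1},\mu_j)).\label{efit}
\end{align}
In particular, $g_j$ decreases to an upper semicontinuous affine function $g\ge0$.

Let $\tau$ be an extremal trace. The right sides of \eqref{emono} have a finite sum. So each sequence of contractions $\{\psi_j(w)\}_j$ is Cauchy for $\|\cdot\|_{1,\tau}$, and hence for $\|\cdot\|_{2,\tau}$. Choose $J$ such that
$$
\sum_{w\in W}\|\psi_j(w)-\psi_J(w)\|_{2,\tau}^2<\gm^2/4\qquad(j\ge J).
$$
Lemma \ref{Llocal} gives a model $\mu$ with $\tau(E(\psi_J,\mu))<\gm^2/4$. By the choice of the list, we may take $\mu=\mu_j$ for some $j>J$. The triangle inequality gives $\tau(E(\psi_{j-1},\mu_j))<\gm^2$. By \eqref{efit},
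$$
g(\tau)\le g_j(\tau)<61\gm.
$$

An upper semicontinuous affine function on a compact convex set attains its maximum at an extreme point (Bauer's maximum principle). Hence $g<61\gm$ on all of $T(A)$. The open sets $\{\tau:g_j(\tau)<61\gm\}$ thus increase and cover $T(A)$. By compactness one of them equals $T(A)$, and we take $\psi=\psi_j$ for that $j$.
\end{proof}

\begin{NN}({\bf Proof of Theorem \ref{TMc}})
Fix $k$ and $W$. Let $\F_1\subset\F_2\subset\cdots$ be non-empty finite sets with dense union in $A_{s.a.}^{\bf 1}$. Lemma \ref{Lmain} gives c.p.c.\ maps $\psi_n:M_k\to A$ with
$$
\tau(D(\psi_n(w),a))<1/n\qquad(\tau\in T(A),\ w\in W,\ a\in\F_n).
$$
Put $\Psi(x)=\Pi(\{\psi_n(x)\})$. For $w\in W$, the element $\Psi(w)$ commutes with $A$ and has square $1$. By the Schwarz inequality,
$$
1=\Psi(w)^2\le\Psi(w^2)=\Psi(1)\le1.
$$
So $\Psi$ is unital and its multiplicative domain contains $W$. Since $W$ spans $M_k$, the map $\Psi$ is a unital homomorphism $M_k\to A^\varpi\cap A'$.\qed
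\end{NN}

\begin{NN}({\bf Proof of Theorem \ref{TM}})
Parts (i) and (ii) of Theorem \ref{Tknown} give (3) $\Rightarrow$ (2) $\Leftrightarrow$ (1). Assume (1), and hence (2). We first make the usual passage to a hereditary subalgebra with compact tracial state space, as in \cite{Lin}.

Choose a nonzero $e\in\Ped(A)_+$ with $\|e\|\le1/2$. By Theorem \ref{Tknown}(ii), there is $a\in(A\otimes\K)_+$ with $d_\tau(a)=\tau(e)$ for all $\tau\in\wtd T(A)$. For $\tau\ne0$ we have $\tau(e)<d_\tau(e)$, so $a\lesssim e$. By stable rank one, $a=x^*x$ for some $x$ with $xx^*\in\Her(e)$ \cite[Theorem 3]{CEI}. Replacing $a$ by $xx^*$, we may assume that $a\in\Her(e)\subset\Ped(A)$.

Put $A_1=\Her(a)$. It is algebraically simple \cite[Section 2]{Tik}, and $A_1\otimes\K\cong A\otimes\K$ by \cite{Br}. Every $\tau\in\wtd T(A)$ is bounded on $A_1$, with norm $d_\tau(a)=\tau(e)$. Hence $T(A_1)$ is the image, under restriction, of the set $\{\tau\in\wtd T(A):\tau(e)=1\}$. This set is non-empty and compact \cite[Proposition 3.4]{TT}. Restriction is continuous because $A_1\subset\Ped(A)$, so $T(A_1)$ is non-empty and compact.

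By the stable isomorphism, $A_1$ is non-elementary, separable, simple and amenable, with strict comparison and stable rank one. By Theorem \ref{Tknown}(ii) it has T-tracial approximate oscillation zero. So $A_1^\varpi$ has real rank zero by Lemma \ref{Lrr}, and $A_1$ is uniformly McDuff by Theorem \ref{TMc}. Theorem \ref{Tknown}(iii) shows that $A_1$ is $\Z$-stable. Finally, $\Z$-stability is invariant under stable isomorphism \cite[Section 3]{TW}. Thus $A\cong A\otimes\Z$.\qed
\end{NN}

\section{Epilogue}

Each hypothesis of Theorem \ref{TMc} has a single role. Amenability and the absence of finite-dimensional representations give a model at each extremal trace (Lemma \ref{Llocal}). Real rank zero gives the projection in Lemma \ref{Lproj}. Separability allows the models to be listed before any trace is chosen, which is why the topology of the extremal boundary never enters. Real rank zero cannot be dropped: Toms \cite{Toms} has constructed a unital simple separable amenable non-elementary \CA\ without uniform property $\Gamma$, and such an algebra is not uniformly McDuff.

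The papers \cite{OAI,OAI2,Th,EHSSTW} go beyond Theorem \ref{TM}, since they remove the assumption of stable rank one. We have not reproved that step. Strict comparison implies pureness by Thiel \cite{Th}, and finite simple pure \CA s have stable rank one by Lin \cite{Lin2}. Given these two results, Theorem \ref{TM} yields the finite case of (a) $\Rightarrow$ (b).

\begin{thebibliography}{99}

\bibitem{Br} L.~G. Brown, {\em Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. 71 (1977).

\bibitem{BP} L.~G. Brown and G.~K. Pedersen, {\em $C^*$-algebras of real rank zero}, J. Funct. Anal. 99 (1991).

\bibitem{Car} J. Caristi, {\em Fixed point theorems for mappings satisfying inwardness conditions}, Trans. Amer. Math. Soc. 215 (1976).

\bibitem{CE} J. Castillejos and S. Evington, {\em Stabilising uniform property $\Gamma$}, Proc. Amer. Math. Soc. 149 (2021); arXiv:2010.05792.

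\bibitem{CETW} J. Castillejos, S. Evington, A. Tikuisis and S. White, {\em Uniform property $\Gamma$}, Int. Math. Res. Not. (2022); arXiv:1912.04207.

\bibitem{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and W. Winter, {\em Nuclear dimension of simple $C^*$-algebras}, Invent. Math. 224 (2021).

\bibitem{CLS} J. Castillejos, K. Li and G. Szab\'o, {\em On tracial $\Z$-stability of simple non-unital $C^*$-algebras}, Canad. J. Math. 76 (2024); arXiv:2108.08742.

\bibitem{ChE} M.-D. Choi and E.~G. Effros, {\em The completely positive lifting problem for $C^*$-algebras}, Ann. of Math. 104 (1976).

\bibitem{Co} A. Connes, {\em Classification of injective factors}, Ann. of Math. 104 (1976).

\bibitem{CEI} K.~T. Coward, G.~A. Elliott and C. Ivanescu, {\em The Cuntz semigroup as an invariant for $C^*$-algebras}, J. Reine Angew. Math. 623 (2008).

\bibitem{Eke} I. Ekeland, {\em On the variational principle}, J. Math. Anal. Appl. 47 (1974).

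\bibitem{EHSSTW} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and S. White, {\em Regular simple nuclear $C^*$-algebras}, arXiv:2610.09390.

\bibitem{FLL} X. Fu, K. Li and H. Lin, {\em Tracial approximate divisibility and stable rank one}, J. Lond. Math. Soc. 106 (2022).

\bibitem{FL} X. Fu and H. Lin, {\em Tracial oscillation zero and stable rank one}, Canad. J. Math. 77 (2025); arXiv:2112.14007.

\bibitem{Haa} U. Haagerup, {\em Quasitraces on exact $C^*$-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).

\bibitem{KR} E. Kirchberg and M. R\o rdam, {\em Central sequence $C^*$-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. 695 (2014).

\bibitem{Lin} H. Lin, {\em Tracial approximation and $\Z$-stability}, arXiv:2205.04013.

\bibitem{Lin2} H. Lin, {\em Strict comparison and stable rank one}, arXiv:2301.09250.

\bibitem{MS} H. Matui and Y. Sato, {\em Strict comparison and $\Z$-absorption of nuclear $C^*$-algebras}, Acta Math. 209 (2012).

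\bibitem{OAI} OpenAI, {\em Tracial projection methods and uniform property $\Gamma$}, preprint, 23 September 2026, github.com/openai/math.

\bibitem{OAI2} OpenAI, {\em Cuntz comparison and Jiang--Su absorption}, preprint, 23 September 2026, github.com/openai/math.

\bibitem{Popa} S. Popa, {\em A short proof of ``injectivity implies hyperfiniteness'' for finite von Neumann algebras}, J. Operator Theory 16 (1986).

\bibitem{Ror} M. R\o rdam, {\em The stable and the real rank of $\Z$-absorbing $C^*$-algebras}, Internat. J. Math. 15 (2004).

\bibitem{Sato} Y. Sato, {\em Trace spaces of simple nuclear $C^*$-algebras with finite-dimensional extreme boundary}, arXiv:1209.3000.

\bibitem{STW} C. Schafhauser, A. Tikuisis and S. White, {\em Nuclear $C^*$-algebras: 99 problems}, arXiv:2506.10902.

\bibitem{Th} H. Thiel, {\em Ranks of operators and pureness of $C^*$-algebras}, arXiv:2610.06761.

\bibitem{Tik} A. Tikuisis, {\em Nuclear dimension, $\Z$-stability, and algebraic simplicity for stably projectionless $C^*$-algebras}, Math. Ann. 358 (2014).

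\bibitem{TT} A. Tikuisis and A.~S. Toms, {\em On the structure of Cuntz semigroups in (possibly) nonunital $C^*$-algebras}, Canad. Math. Bull. 58 (2015).

\bibitem{Toms} A.~S. Toms, {\em Schubert calculus and uniform property $\Gamma$}, arXiv:2606.12188.

\bibitem{TWW} A.~S. Toms, S. White and W. Winter, {\em $\Z$-stability and finite-dimensional tracial boundaries}, Int. Math. Res. Not. (2015).

\bibitem{TW} A.~S. Toms and W. Winter, {\em Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{Vac} A. Vaccaro, {\em Stable rank one, tracial local homogeneity and uniform property $\Gamma$}, arXiv:2604.24682.

\bibitem{Win} W. Winter, {\em Covering dimension for nuclear $C^*$-algebras. II}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{WZ} W. Winter and J. Zacharias, {\em Completely positive maps of order zero}, M\"unster J. Math. 2 (2009).

\bibitem{Zh} W. Zhang, {\em Tracial state space with non-compact extreme boundary}, J. Funct. Anal. 267 (2014).

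\end{thebibliography}

\end{document}
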